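\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Rot}{{\rm Rot}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\ri}{{\rm ri}\,}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Constrained ergodic optimization for typical functions]{Constrained ergodic optimization for typical continuous and Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motonaga and Shinoda proved that relative maximizing measures of a generic continuous function have zero entropy, for a subshift of finite type with a locally constant rational constraint and a rational interior rotation vector. We show that this holds for every continuous constraint, and for all interior rotation vectors at once, exactly when the system has a dense set of zero entropy measures. We then treat Lipschitz functions on a subshift of finite type with $d$ Lipschitz constraints. For a prevalent function and every interior rotation vector, the relative maximizing measures are carried by a subshift with at most $dn+n^{o(1)}$ words of length $n$. The slope $d$ is optimal.
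\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a continuous self-map of a compact metric space $X$, and $\M_T(X)$ is the weak* compact set of invariant Borel probability measures. For $f\in C(X,\R)$, ergodic optimization describes the set $\M_{\max}(f)$ of measures at which $\int f\,d\mu$ attains its maximum $\beta(f)$.

Garibaldi and Lopes \cite{GL07} proposed a constrained form of this problem. A constraint is a function $\varphi\in C(X,\R^d)$. It assigns to $\mu$ the \emph{rotation vector} $\rv_\varphi(\mu)=\int\varphi\,d\mu$, and these vectors fill a compact convex set $\Rot(\varphi)$. We write $\ri\Rot(\varphi)$ for its relative interior. For $h\in\Rot(\varphi)$ put
\[
\beta_h^\varphi(f)=\max_{\rv_\varphi(\mu)=h}\int f\,d\mu .
\]
The measures attaining this maximum are the \emph{relative maximizing measures}. They form a set $\M_h^\varphi(f)$, and $K_h(f)$ denotes the closure of the union of their supports.

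Without constraints, the typical picture depends on the regularity of $f$. For hyperbolic systems, the maximizing measure of a generic continuous function has zero entropy and full support \cite{Bre08,Mor10}. For a generic Lipschitz function on an irreducible subshift of finite type, Morris \cite{Mor08} proved zero entropy and Contreras \cite{Con16} proved periodicity. Very recently Hao, Koval and Li \cite{HKL26}, following \cite{BZ16,DLZ24}, showed that periodicity is also prevalent. Here a Borel subset $\mathcal P$ of a Banach space is \emph{prevalent} if some compactly supported probability measure gives full mass to every translate of $\mathcal P$.

Much less is known with constraints. Uniqueness of the relative maximizing measure is generic and prevalent \cite{GL07,MS,GM26}. Motonaga and Shinoda \cite[Theorem 2]{MS} proved generic zero entropy in $C(X,\R)$ when $X$ is an irreducible subshift of finite type, $\varphi$ is locally constant with values in $\mathbb Q^d$, and $h$ is a fixed rational interior point. These hypotheses serve to produce periodic measures with rotation vector exactly $h$. Approximation by other ergodic measures under an exact constraint is studied in \cite{HLTYZ26}. Our first result needs no such approximation for the entropy statement, and it identifies the systems for which that statement holds.

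\begin{maintheorem}\label{thm:C0}
Let $T:X\to X$ be a continuous map of a compact metric space and let $\varphi\in C(X,\R^d)$.
\begin{enumerate}
\item[(a)] Measures of zero entropy are dense in $\M_T(X)$ if and only if, for generic $f\in C(X,\R)$, every $\mu\in\M_h^\varphi(f)$ has zero entropy for every $h\in\ri\Rot(\varphi)$.
\item[(b)] If ergodic measures are dense in $\M_T(X)$ and $h\in\ri\Rot(\varphi)$, then for generic $f$ the set $\M_h^\varphi(f)$ consists of one ergodic measure.
\item[(c)] If ergodic measures of full support are dense in $\M_T(X)$, then for generic $f$ every $\mu\in\M_h^\varphi(f)$ has full support for every $h\in\ri\Rot(\varphi)$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The entropy map is not assumed to be upper semicontinuous. Boundary rotation vectors must be excluded, by \cite[Proposition A.1]{MS}. All three density hypotheses hold for an irreducible subshift of finite type $\Omega$, so (c) gives $K_h(f)=\Omega$ for generic continuous $f$. Hence the last assertion of \cite[Theorem 2]{MS}, that the union of the supports generically has zero topological entropy, is not correct as stated in the arXiv version.
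\end{remark}

Our main result shows that this last assertion does hold for Lipschitz functions, in a much stronger form. Let $(\Omega,\sigma)$ be a one-sided subshift of finite type with the metric $\rho(x,y)=\theta^{\min\{i\ge0:\,x_i\neq y_i\}}$, where $0<\theta<1$. The space $\Lip(\Omega,\R^d)$ has the norm $\|f\|_\Lip=\|f\|_\infty+\Lip(f)$. For a subshift $K$, let $p_K(n)$ be the number of words of length $n$ occurring in $K$.

\begin{maintheorem}\label{thm:Lip}
Let $(\Omega,\sigma)$ be an irreducible subshift of finite type and let $\varphi\in\Lip(\Omega,\R^d)$, $d\ge0$. There are a prevalent set $\mathcal P$ and a dense $G_\delta$ set $\mathcal R\supset\mathcal P$ in $\Lip(\Omega,\R)$ such that the following hold for every compact $H\subset\ri\Rot(\varphi)$ and every $\ep>0$.
\begin{enumerate}
\item[(a)] For $f\in\mathcal P$ there is $C$ such that
\[
p_{K_h(f)}(n)\le dn+Cn^{\ep}\qquad\text{for all }h\in H\text{ and }n\ge1 .
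\]
\item[(b)] For $f\in\mathcal R$ there are infinitely many $n$ such that $p_{K_h(f)}(n)\le dn+n^\ep$ for all $h\in H$.
\item[(c)] For $f\in\mathcal R$ the closure of $\bigcup_{h\in H}K_h(f)$ has zero topological entropy.
\end{enumerate}
The same holds with $K_h(f)$ replaced by the closure of the union of the supports of the measures in $\M_{\max}(f+c\cdot\varphi)$, and with $H$ replaced by any bounded set of parameters $c\in\R^d$.
\end{maintheorem}

\begin{remark}
For $d=0$ we get $p_K(n)\le n$ for some $n$, which forces $K$ to be finite. So this case is the periodicity assertion of \cite{Con16} and \cite{HKL26} for irreducible subshifts of finite type. Our proof uses neither paper. For $d\geq1$ those results say nothing about a prescribed rotation vector, because its Lagrange multiplier $c$ depends on $f$ and may be an exceptional parameter. We know of no earlier proof even of zero entropy in this setting. Conclusions valid for all members of a family were obtained by Bernard and Contreras \cite{BC08}, who bound the number of ergodic minimizing measures of Lagrangians, and by Gao and Shen \cite{GS24}, who prove zero entropy for analytic functions over analytic expanding circle maps.
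\end{remark}

The exceptional parameters do occur. Under constraints periodicity fails on an open set, and the slope $d$ cannot be lowered.

\begin{maintheorem}\label{thm:sharp}
Let $d\ge1$, $\Omega=\{0,\dots,d\}^{\mathbb N_0}$, $\theta<1/(d+1)$ and $\varphi=(\chi_{[1]},\dots,\chi_{[d]})$. There is a nonempty open set of $f\in\Lip(\Omega,\R)$ such that $p_{K_h(f)}(n)=dn+1$ for all $n$, whenever $h\in\ri\Rot(\varphi)$ and $1,h_1,\dots,h_d$ are rationally independent.
\end{maintheorem}

Bochi \cite[end of \S2]{Boc18} asked whether the closure of the union of the supports of the extremal measures of a vector valued function typically has zero topological entropy. We obtain a positive answer in the symbolic Lipschitz setting.

\begin{corollary}\label{cor:Bochi}
Let $(\Omega,\sigma)$ be an irreducible subshift of finite type. For a prevalent and residual set of $\Phi\in\Lip(\Omega,\R^{d+1})$, the closure of the union of the supports of all $\mu$ with $\rv_\Phi(\mu)\in\partial\Rot(\Phi)$ has zero topological entropy.
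\end{corollary}

Theorem~\ref{thm:C0} is proved in \S\ref{sec:C0}. In \S\ref{sec:comb} we give a combinatorial criterion for linear complexity, in terms of cycles in word graphs. In \S\ref{sec:Lip} we verify this criterion for randomly perturbed functions and deduce Theorem~\ref{thm:Lip} and Corollary~\ref{cor:Bochi}. Appendix~\ref{app} contains the proof of Theorem~\ref{thm:sharp}.

\section{Generic properties for continuous functions}\label{sec:C0}

\subsection{Multipliers and penalization}
We write $S_kf=\sum_{i<k}f\circ T^i$. The first lemma is the usual passage to Lagrange multipliers.

\begin{lemma}\label{lem:mult}
Let $f\in C(X,\R)$ and let $H\subset\ri\Rot(\varphi)$ be compact. There is $R$ such that each $h\in H$ admits $c\in\R^d$ with $|c|\le R$ and $\M_h^\varphi(f)\subset\M_{\max}(f+c\cdot\varphi)$.
\end{lemma}

\begin{proof}
The function $h'\mapsto\beta^\varphi_{h'}(f)$ is concave and bounded by $\|f\|_\infty$. At $h$ it has a supergradient $-c$ parallel to the affine hull of $\Rot(\varphi)$. Thus $\beta^\varphi_{h'}(f)+c\cdot h'\le\beta^\varphi_h(f)+c\cdot h$ for all $h'$, which gives the inclusion. Choose $\delta>0$ such that the closed $\delta$-neighborhood of $H$ in the affine hull lies in $\Rot(\varphi)$. If $c\ne0$, taking $h'=h+\delta c/|c|$ gives $|c|\le2\|f\|_\infty/\delta$.
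\end{proof}

\begin{lemma}\label{lem:major}
Let $A:\M_T(X)\to[0,1]$ be affine and upper semicontinuous, let $\nu_1,\dots,\nu_N$ be zeros of $A$, and let $\delta>0$. There is $g\in C(X,\R)$ with $\|g\|_\infty\le2$ such that $\int g\,d\mu\ge A(\mu)$ for all $\mu$ and $\int g\,d\nu_i\le\delta$ for all $i$.
\end{lemma}

\begin{proof}
The average $\nu$ of the $\nu_i$ is a zero of $A$. By the Hahn--Banach theorem there is $g_0\in C(X,\R)$ with $\int g_0\,d\mu\ge A(\mu)$ for all $\mu$ and $\int g_0\,d\nu\le\delta/N$. Then $\int g_0\,d\nu_i\le\delta$ for each $i$.

Edwards' theorem \cite{Edw65} states that on a Choquet simplex, an upper semicontinuous convex function lying below a lower semicontinuous concave function is separated from it by a continuous affine function. Also, every continuous affine function on the simplex $\M_T(X)$ is integration against a continuous function \cite[Proposition 1]{Jen06}. Hence there is $g_1\in C(X,\R)$ with
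\[
A(\mu)\le\int g_1\,d\mu\le\min\Big\{1,\int g_0\,d\mu\Big\}\qquad\text{for all }\mu .
\]
All these integrals lie in $[0,1]$, so $g=S_kg_1/k$ has norm at most $2$ for large $k$.
\end{proof}

\begin{proposition}\label{prop:pen}
Let $A:\M_T(X)\to[0,1]$ be affine and upper semicontinuous, with a dense set of zeros. For generic $f\in C(X,\R)$, the function $A$ vanishes on $\M_{\max}(f+c\cdot\varphi)$ for every $c\in\R^d$.
\end{proposition}

\begin{proof}
Given $R,\ep>0$, let $O$ be the set of $f$ such that $A<\ep$ on $\M_{\max}(f+c\cdot\varphi)$ for all $|c|\le R$. It is open by compactness and upper semicontinuity. We show that it is dense.

Fix $f$ and $\eta,\delta>0$. By compactness there are zeros $\nu_1,\dots,\nu_N$ of $A$ such that for each $|c|\le R$ some $\nu_i$ satisfies $\int(f+c\cdot\varphi)\,d\nu_i\ge\beta(f+c\cdot\varphi)-\delta$. Take $g$ from Lemma~\ref{lem:major}. If $\mu$ maximizes $f-\eta g+c\cdot\varphi$, comparison with this $\nu_i$ gives
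\[
\eta A(\mu)\le\eta\int g\,d\mu\le\delta+\eta\delta .
\]
So $f-\eta g\in O$ for small $\delta$, while $\|\eta g\|_\infty\le2\eta$. Now intersect over $R\in\mathbb N$ and $1/\ep\in\mathbb N$.
\end{proof}

\subsection{Entropy, support and ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:C0}]
(a) We average over partitions, as in the theory of entropy structures \cite{Dow05}. For $u\in C(X,[0,1])$ let $\xi_{u,t}$ be the partition into $\{u\le t\}$ and $\{u>t\}$, and put
\[
A_u(\mu)=\frac1{\log2}\int_0^1h_\mu(T,\xi_{u,t})\,dt .
\]
This function is affine. For a given $\mu$, the set $\{u=t\}$ is null for all but countably many $t$, and for those $t$ the integrand is upper semicontinuous at $\mu$. By Fatou's lemma $A_u$ is upper semicontinuous.

Let $u$ range over a countable dense set. If $A_u(\mu)=0$ for all these $u$, then countably many partitions of zero entropy generate the Borel sets, so $\mu$ has zero entropy. Conversely, every $A_u$ vanishes at measures of zero entropy. If those measures are dense, the generic statement therefore follows from Proposition~\ref{prop:pen} and Lemma~\ref{lem:mult}.

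For the converse, let $Z$ be the closure of the convex set of zero entropy measures, and let $h\in\ri\Rot(\varphi)$. The maxima of $\int f\,d\mu$ over $Z\cap\rv_\varphi^{-1}(h)$ and over $\rv_\varphi^{-1}(h)$ agree for a dense set of $f$, hence for all $f$. By the Hahn--Banach theorem $\rv_\varphi^{-1}(h)\subset Z$. The union of these fibers is dense, so $Z=\M_T(X)$.

(c) Let $O$ range over a countable base of nonempty open sets, and let $Y_O$ be the closed set of points whose forward orbit avoids $O$. The function $\mu\mapsto\mu(Y_O)$ is affine and upper semicontinuous, and it vanishes at ergodic measures of full support. Moreover $\mu(Y_O)=0$ implies $\mu(O)>0$. Apply Proposition~\ref{prop:pen} and Lemma~\ref{lem:mult}.

(b) For $\psi\in C(X,\R)$ let $V_\psi(\mu)=\inf_k{\rm Var}_\mu(S_k\psi/k)$, which is the variance of the Birkhoff limit of $\psi$. It is upper semicontinuous, and $\mu$ is ergodic if and only if $V_\psi(\mu)=0$ for all $\psi$ in a countable dense set. A convex set of ergodic measures has at most one element. So it suffices to show that the open set of $f$ with $V_\psi<\ep$ on $\M_h^\varphi(f)$ is dense.

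Fix $f$, $\eta,\delta>0$ and $\nu\in\M^\varphi_h(f)$. Put $\psi_0=\psi-\int\psi\,d\nu$ and
\[
\mathcal V=\Big\{m\in\M_T(X):\Big|\int\psi_0\,dm\Big|^2<\delta,\ \int f\,dm>\int f\,d\nu-\delta\Big\}.
\]
The set $\rv_\varphi(\mathcal V)$ contains $(1-t)h+t\Rot(\varphi)$ for small $t>0$, which is a relative neighborhood of $h$. The convex hull of the rotation vectors of the ergodic measures in $\mathcal V$ is dense in $\rv_\varphi(\mathcal V)$, so it contains $h$ (compare \cite[Proposition 2.1]{MS}). Thus some finite convex combination $\nu'$ of ergodic measures in $\mathcal V$ has rotation vector $h$.

For large $k$ the function $g=(S_k\psi_0/k)^2$ satisfies $\int g\,d\nu'<\delta$, and $\|g\|_\infty\le4\|\psi\|_\infty^2$. If $\mu\in\M_h^\varphi(f-\eta g)$, comparison with $\nu'$ gives $V_\psi(\mu)\le\int g\,d\mu\le\delta/\eta+\delta$. It remains to take $\eta$ small and then $\delta$ small.
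\end{proof}

\section{Structure of subshifts with few cycles}\label{sec:comb}

\subsection{Word graphs and flows}
Fix an alphabet of $q$ letters. For a nonempty subshift $K$, let $\LL_n(K)$ be its set of words of length $n$, and put $s_n=p_K(n)-p_K(n-1)$. For $n\ge2$ the Rauzy graph $G_n(K)$ has vertex set $\LL_{n-1}(K)$ and edge set $\LL_n(K)$. An edge $e$ runs from its prefix $e^-$ to its suffix $e^+$. A walk with $t$ edges spells a word of length $t+n-1$.

We call $K$ \emph{chain recurrent} if every edge of every $G_n(K)$ lies on a closed walk. In that case every word of $K$ extends in $K$ on both sides. By Poincar\'e recurrence, the closure of any union of supports of invariant measures is chain recurrent.

Let $K$ be chain recurrent. The space $Z_n(K)$ of \emph{flows} consists of the functions $z:\LL_n(K)\to\R$ with $\sum_bz(vb)=\sum_az(av)$ at each vertex $v$. A closed walk defines a flow by counting edges, and the simple cycles span $Z_n(K)$. The dimension of $Z_n(K)$ is $s_n$ plus the number of components of $G_n(K)$, so
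\begin{equation}\label{eq:dim}
s_n\le\dim Z_n(K)-1 .
\end{equation}
For $2\le m\le n$, taking prefixes maps $G_n(K)$ to $G_m(K)$. This induces a linear map $\pi_m:Z_n(K)\to Z_m(K)$, where $\pi_mz(w)$ is the sum of $z(e)$ over the edges $e$ with prefix $w$.

\begin{proposition}\label{prop:comb}
Let $\K$ be a family of chain recurrent subshifts. Suppose that for each $\ep\in(0,1/4]$ there is $n_\ep$ such that
\begin{equation}\label{eq:rank}
\dim\pi_{n-\lceil n^\ep\rceil}Z_n(K)\le d+1\qquad\text{for all }n\ge n_\ep\text{ and }K\in\K .
\end{equation}
Then for each $\ep>0$ there is $C$ such that $p_K(n)\le dn+Cn^\ep$ for all $n$ and all $K\in\K$.
\end{proposition}

In the rest of this section we assume \eqref{eq:rank} and write $p=p_K$. All estimates are uniform in $K\in\K$.

\subsection{From few cycles to linear complexity}

\begin{lemma}\label{lem:sn}
We have $s_n\le n^{o(1)}$, and hence $p(n)\le n^{1+o(1)}$.
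\end{lemma}

\begin{proof}
Fix $\ep\le1/4$, let $n$ be large, and put $L=\lceil n^\ep\rceil$. The spaces $\pi_{n-L}Z_n(K)$ and $\pi_{n-2L}Z_{n-L}(K)$ have dimension at most $d+1$. Choose sets $E_1\subset\LL_{n-L}(K)$ and $E_2\subset\LL_{n-2L}(K)$, each of at most $d+1$ words, such that restriction to $E_1$ is injective on the first space and restriction to $E_2$ is injective on the second. \emph{Mark} the edges of $G_n(K)$ having a prefix in $E_1\cup E_2$. Their number $\Lambda$ is at most $2(d+1)p(2L)$.

Let $G'\subset G_{n-L}(K)$ consist of the edges with no prefix in $E_2$. It has no closed walk, since the flow $z$ of such a walk would have $\pi_{n-2L}z$ nonzero but vanishing on $E_2$. Unmarked walks project into $G'$, so there is no unmarked closed walk.

Consider two unmarked walks with the same endpoints. The difference of their edge counts is a flow $z$. As $\pi_{n-L}z$ vanishes on $E_1$, it is zero. The two projections thus have the same start and the same edges in the acyclic graph $G'$, so they coincide. A walk in $G_n(K)$ is determined by its projection and its last vertex. Hence the two walks are equal.

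It follows that the unmarked walks from any vertex form a tree. Each leaf is the start of a marked edge, so there are at most $\Lambda$ leaves. Every vertex lies in one of the trees rooted at the end of a marked edge, as one sees by following unmarked edges backwards. Since $s_n=\sum_v({\rm outdeg}(v)-1)$, we get
\begin{equation}\label{eq:rec}
s_n\le\Lambda+\Lambda(\Lambda-1)\le4(d+1)^2\,p(2\lceil n^\ep\rceil)^2 .
\end{equation}
Summing \eqref{eq:rec} with $\ep=1/4$ gives $p(n)\le n^2p(\lfloor n^{1/3}\rfloor)^2$ for large $n$. By induction there is $B\ge6$ with $p(n)\le n^B$ for all $n\ge2$. Insert this in \eqref{eq:rec} and let $\ep$ be arbitrarily small.
\end{proof}

Call $n$ \emph{exceptional} if $\pi_{n-1}$ is not injective on $Z_n(K)$. We bound the number of exceptional integers by counting bispecial words, in the spirit of Cassaigne \cite{Cas96}.

\begin{lemma}\label{lem:exc}
At most $N^{o(1)}$ integers $n\le N$ are exceptional.
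\end{lemma}

\begin{proof}
By dyadic summation it suffices to count exceptional $n\in[N+2,2N+2]$. Take $z\ne0$ in the kernel of $\pi_{n-1}$, and a word $w$ of length $n-2$ for which the matrix $(z(awb))_{a,b}$ is nonzero. Here $z$ is extended by zero outside $\LL_n(K)$. All row and column sums of this matrix vanish. So it has at least two nonzero rows, and each of them has at least two nonzero entries.

Let $u$ and $v$ be the prefix and suffix of $w$ of length $N$. Then $u$ has at least two left extensions and $v$ has at least two right extensions. There are at most $s_{N+1}$ words of each kind.

By the Fine--Wilf theorem, a word of length $N$ with periods $i,j\le N/2$ has period $\gcd(i,j)$. Hence $au$ has a period at most $N/2$ for at most one letter $a$, and likewise $vb$ for at most one letter $b$. We can therefore choose $awb\in\LL_n(K)$ such that neither $au$ nor $vb$ has a period at most $N/2$.

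There are at most $(qs_{N+1})^2$ possible pairs $(au,vb)$. Fix one, and let $\mathcal W$ be the set of words of $K$ with length in $[N+2,2N+2]$ that begin with $au$ and end with $vb$. For $W\in\mathcal W$ and $0\le j<N$, choose a word of $\LL_{3N+1}(K)$ in which $W$ starts at position $j$. Occurrences of $au$ are more than $N/2$ apart, so such a word contains at most four of them, and the same holds for $vb$. Thus $N|\mathcal W|\le16\,p(3N+1)$. The number of exceptional $n$ in the range is at most $16(qs_{N+1})^2p(3N+1)/N$, which is $N^{o(1)}$ by Lemma~\ref{lem:sn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
Let $\ep\le1/4$, $n\ge n_\ep$ and $L=\lceil n^\ep\rceil$. If no integer in $(n-L,n]$ is exceptional, then $\pi_{n-L}$ is injective on $Z_n(K)$, and \eqref{eq:dim} and \eqref{eq:rank} give $s_n\le d$. By Lemma~\ref{lem:exc}, at most $N^{\ep+o(1)}$ integers $n\le N$ have $s_n>d$. Lemma~\ref{lem:sn} now yields $p(N)\le dN+N^{\ep+o(1)}$, and $\ep$ is arbitrary.
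\end{proof}

\section{Typical properties for Lipschitz functions}\label{sec:Lip}

\subsection{Calibrated subshifts and random perturbations}
Let $\Omega$ be an irreducible subshift of finite type on $q\geq 2$ letters. For $R\in\mathbb N$, let $\K_R(f,\varphi)$ be the family of chain recurrent subshifts $K\subset\Omega$ for which there are $c\in\R^d$, $\beta\in\R$ and a function $u$, with $|c|\le R$ and $\Lip(u)\le R$, such that
\begin{equation}\label{eq:cal}
f+c\cdot\varphi+u-u\circ\sigma\le\beta\quad\text{on }\Omega,\quad\text{with equality on }K .
\end{equation}

We use the Ma\~n\'e lemma in the following form (see \cite{Bou01,CLT01}). There is $C_\Omega$ such that each Lipschitz $F$ admits $u$ with $\Lip(u)\le C_\Omega\|F\|_\Lip$ and $F+u-u\circ\sigma\le\beta(F)$. One may take $u(x)=\sup\{S_kF(y)-k\beta(F):k\ge0,\ \sigma^ky=x\}$. Equality holds on the support of each maximizing measure. Together with Lemma~\ref{lem:mult}, this shows that for given $f$ and $H$, \emph{all the subshifts $K_h(f)$, $h\in H$, belong to $\K_R(f,\varphi)$ for a single $R$}. The same is true of the subshifts in the last sentence of Theorem~\ref{thm:Lip}.

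\begin{lemma}\label{lem:closed}
Let $f_j\to f$ and $\varphi_j\to\varphi$ uniformly, and let $K_j\in\K_R(f_j,\varphi_j)$. There are $K\in\K_R(f,\varphi)$ and a subsequence along which, for each $n$, eventually $\LL_n(K_j)=\LL_n(K)$.
\end{lemma}

\begin{proof}
Normalize $u_j$ to vanish at a fixed point of the space $\Omega$. Pass to a subsequence along which $c_j$ and $\beta_j$ converge, $u_j$ converges uniformly, and $K_j$ converges in the Hausdorff metric. Then the languages stabilize, so the limit $K$ is chain recurrent, and \eqref{eq:cal} passes to the limit.
\end{proof}

Consequently the integers
\[
P_R(n)=\max_{K\in\K_R(f,\varphi)}p_K(n),\qquad Q_R(n)=\Big|\bigcup_{K\in\K_R(f,\varphi)}\LL_n(K)\Big|
\]
are upper semicontinuous functions of $(f,\varphi)$, with the convention $\max\emptyset=0$. The lemma also shows that the events defined below through $\K_R$ are Borel.

Our probe is a Hilbert brick, as in \cite{BZ16,DLZ24,HKL26}. Let $\omega=(\omega_w)$ be independent random variables, uniform on $[-1,1]$ and indexed by the words of $\Omega$. Put
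\[
g_\omega=\sum_{m\ge1}\tau_m\sum_{w\in\LL_m(\Omega)}\omega_w\chi_{[w]},\qquad\tau_m=\theta^m/m^2 .
\]
The $m$-th term has Lipschitz norm $O(m^{-2})$. So the law of $g_\omega$ has compact support in $\Lip(\Omega,\R)$, and this support contains $0$.

Fix $f_0$, $\varphi$ and $R$. Write $f_\omega=f_0+g_\omega$ and $\K(\omega)=\K_R(f_\omega,\varphi)$. Constants $C$ below depend only on these data, $\Omega$ and $\theta$. Choose a point $x_w\in[w]$ for each word $w$. Give an edge $e$ of $D_n=G_n(\Omega)$ the \emph{weight}
\[
F_{c,\omega}(e)=(f_\omega+c\cdot\varphi)(x_e),
\]
and give a walk the sum of the weights of its edges. If $K\in\K(\omega)$, with $c,\beta,u$ as in \eqref{eq:cal}, then
\begin{equation}\label{eq:edge}
F_{c,\omega}(e)+u(x_{e^-})-u(x_{e^+})-\beta\quad
\begin{cases}\le C\theta^n&\text{for all }e\in\LL_n(\Omega),\\ \ge-C\theta^n&\text{for all }e\in\LL_n(K).\end{cases}
\end{equation}

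\subsection{Two lemmas from discrete optimization}
The first is a variant of the isolation lemmas of \cite{MVV87,KS01}.

\begin{lemma}\label{lem:iso}
Let $Y$ and $I$ be finite sets. For $y\in Y$ let $b(y)\in\R$, and let $z(y)\in\mathbb N_0^I$ have at most $t$ nonzero entries. Let $\xi$ be uniform on $[-1,1]^I$, let $\tau,\eta>0$, and put $S(y)=b(y)+\tau\,z(y)\cdot\xi$. Let $\Gamma\subset I$ be the union of the supports of $z(y)$ over all $y$ with $S(y)\ge\max S-\eta$. Then for every $k\geq1$,
\[
\mathbb P(|\Gamma|>kt)\le(|I|\eta/\tau)^k .
\]
\end{lemma}

\begin{proof}
Suppose $|\Gamma|>kt$, and let $y_0$ maximize $S$. For $j=1,\dots,k$ choose $i_j\in\Gamma$ outside the supports of $z(y_0),\dots,z(y_{j-1})$. Then choose $y_j$ with $S(y_j)\ge\max S-\eta$ and $z(y_j)_{i_j}\ge1$.

For a fixed tuple $(i_1,\dots,i_k)$ of distinct indices, let $M_0$ be the maximum of $S$ over those $y$ with $z(y)_{i_l}=0$ for all $l$. Let $M_j$ be the maximum over those $y$ with $z(y)_{i_j}\ge1$ and $z(y)_{i_l}=0$ for all $l>j$. For the tuple chosen above, $|M_j-M_0|\le\eta$ for every $j$.

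Now $M_0$ depends on none of $\xi_{i_1},\dots,\xi_{i_k}$. The number $M_j$ does not depend on $\xi_{i_l}$ for $l>j$, and it increases with slope at least $\tau$ in $\xi_{i_j}$. Integrating over $\xi_{i_k},\dots,\xi_{i_1}$ in this order bounds the probability for a fixed tuple by $(\eta/\tau)^k$. There are at most $|I|^k$ tuples.
\end{proof}

The second is Gusfield's doubling argument for parametric paths \cite{Gus80}; see \cite{GR18} for work with several parameters. We use the standard fact that $N$ affine functions on $\R^r$ realize at most $(2N+1)^r$ sign patterns.

\begin{lemma}\label{lem:param}
Consider a directed graph with at most $M\ge2$ vertices and no multiple edges, whose edge weights are affine functions of $\lambda\in\R^r$. Let $V^j_{v,v'}(\lambda)$ be the largest weight of a walk with $j$ edges from $v$ to $v'$. For $t\ge2$ there is a partition of $\R^r$ into at most $(Mt)^{C_r\log t}$ cells such that, on each cell, every $V^j_{v,v'}$ with $j\le t$ is affine or identically $-\infty$.
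\end{lemma}

\begin{proof}
One cell suffices for $j\le1$. Suppose a partition works for lengths up to $j$. For $j<j'\le\min\{2j,t\}$ we have $V^{j'}_{v,v'}=\max_w(V^j_{v,w}+V^{j'-j}_{w,v'})$. On each cell at most $M^3t$ affine functions occur on the right. Subdivide the cell by the signs of their pairwise differences. This multiplies the number of cells by at most $(2M^6t^2+1)^r$, and $\lceil\log_2t\rceil$ steps suffice.
\end{proof}

\subsection{Few words are candidates}
Let $U_n=U_n(\omega)$ be the union of $\LL_n(K)$ over all $K\in\K(\omega')$ and all $\omega'$ that agree with $\omega$ on words of length less than $n$. This set has three properties.
\begin{itemize}
\item It contains $\LL_n(K)$ for each $K\in\K(\omega)$.
\item It depends only on the variables $\omega_w$ with $|w|<n$.
\item For $m\le n$, every subword of length $m$ of a word in $U_n$ lies in $U_m$.
\end{itemize}

\begin{proposition}\label{prop:cand}
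Almost surely, $\log(2+|U_n|)\le n^{o(1)}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Choose integers $\kappa\ge2$ and $k\ge1$ with $qe^2\theta^{\kappa/2-1}<1$ and $eq^2\theta^{k/2-d}<1$. Given $m$, put $n=\kappa m$ and $\eta=e^{2m}\theta^n$. Call a walk in $D_n$ \emph{$\eta$-optimal} for $c$ if its $F_{c,\omega}$-weight is within $\eta$ of the largest weight of a walk in $D_n$ with the same endpoints and length. We claim that almost surely the following holds for all large $m$.
\begin{quote}
$(*)$ For all $|c|\le R$, $t\le e^m$ and vertices $v,v'$ of $D_n$, the edges of all the $2\eta$-optimal walks of length $t$ from $v$ to $v'$ have, in total, at most $kt$ distinct prefixes of length $m$.
\end{quote}

Take a $\theta^n$-dense set of at most $C\theta^{-dn}$ points in the ball $|c|\le R$. For large $m$, a walk of length at most $e^m$ that is $2\eta$-optimal for $c$ is $3\eta$-optimal for the nearest of these points. For each such point and each $t,v,v'$, condition on the variables $\omega_w$ with $|w|\ne m$. Apply Lemma~\ref{lem:iso} with $I=\LL_m(\Omega)$ and $\tau=\tau_m$, where $z(y)$ counts the prefixes of the edges of the walk $y$. The probability that $(*)$ fails is at most
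\[
C\theta^{-dn}q^{2n}e^m\big(3q^me^{2m}m^2\theta^{n-m}\big)^k\le C\big(eq^2\theta^{k/2-d}\big)^n
\]
for large $m$. The claim follows from the Borel--Cantelli lemma.

\emph{Step 2.} Fix such an $\omega$ and $\ep\in(0,1)$. For large $N$ put $m=\lceil N^{1-\ep}\rceil$, $n=\kappa m$ and $t=N-n+1\le e^m$. Let $G$ be the subgraph of $D_n$ formed by the edges in $U_n$, and define $V^j_{v,v'}(c)$ in $G$ with the weights $F_{c,\omega}$. Let $\Gamma(v,v',c)$ be the set of edges $e$ of $G$ such that, for some $j<t$,
\[
V^j_{v,e^-}(c)+F_{c,\omega}(e)+V^{t-1-j}_{e^+,v'}(c)\ge V^t_{v,v'}(c)-\eta>-\infty .
\]
On each cell given by Lemma~\ref{lem:param}, this set is determined by the signs of at most $t|U_n|$ affine functions. So, as $v,v'$ and $c$ vary, there are at most $((2+|U_n|)N)^{C\log N}$ triples $(v,v',\Gamma(v,v',c))$.

Let $W\in U_N$. It occurs in some $K\in\K(\omega')$, with multiplier $c$, where $\|f_\omega-f_{\omega'}\|_\infty\le C\theta^N$. The word $W$ is spelled by a walk of length $t$ in $G$, say from $v$ to $v'$. Summing \eqref{eq:edge} for $\omega'$ shows that this walk is $Ct\theta^n$-optimal for $c$, hence $\eta$-optimal. This has two consequences. First, its edges lie in $\Gamma=\Gamma(v,v',c)$. Second, $V^t_{v,v'}(c)$ is within $\eta$ of the optimum in $D_n$, so every edge of $\Gamma$ lies on a $2\eta$-optimal walk. By $(*)$, the edges in $\Gamma$ have at most $kt$ prefixes of length $m$.

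Now $W$ is determined by $v'$ and the prefixes of length $m$ of its edges numbered $1,m+1,2m+1,\dots$. So each triple accounts for at most $(kt)^{\lceil t/m\rceil}$ words. With $\ell(n)=\log(2+|U_n|)$ we obtain
\[
\ell(N)\le C\log N\,\big(\ell(\kappa\lceil N^{1-\ep}\rceil)+\log N\big)+CN^\ep\log N .
\]
The number $\gamma=\limsup_n\log\ell(n)/\log n$ is at most $1$, and this inequality gives $\gamma\le\max\{(1-\ep)\gamma,\ep\}$. Hence $\gamma\le\ep$ for every $\ep\in(0,1)$.
\end{proof}

\subsection{Few cycles are nearly maximizing}
The next proposition is where the number of constraints enters. The $d+1$ parameters $(c,\beta)$ can bring $d+1$ independent cycles into a tie, but typically not $d+2$.

\begin{proposition}\label{prop:rank}
Almost surely, the family $\K(\omega)$ satisfies the hypothesis of Proposition~\ref{prop:comb}.
\end{proposition}

\begin{proof}
It suffices to treat rational $\ep\in(0,1/4]$, since \eqref{eq:rank} becomes weaker as $\ep$ grows. For large $n$ put
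\[
m=n-\lceil n^\ep\rceil\ge n/2,\qquad r=d+2,\qquad M=\lceil\exp(2n^{\ep/3})\rceil .
\]
Let $\mathcal B_n$ be the event that $|U_m|\le\exp(n^{\ep/3})$ and $\dim\pi_mZ_n(K)\ge r$ for some $K\in\K(\omega)$. By Proposition~\ref{prop:cand} and the Borel--Cantelli lemma, it is enough to show that $\sum_n\mathbb P(\mathcal B_n)<\infty$.

Condition on the variables $\omega_w$ with $|w|\ne m$. This fixes $U_m$, and we may assume $|U_m|\le\exp(n^{\ep/3})$. Let $G\subset D_n$ be formed by the edges whose prefix and suffix of length $m$ both lie in $U_m$. It has at most $M$ edges, and it contains $G_n(K)$ for every $K\in\K(\omega)$.

On $\mathcal B_n$ there are $K\in\K(\omega)$, simple cycles $\gamma_1,\dots,\gamma_r$ in $G_n(K)$ and distinct words $w_1,\dots,w_r\in U_m$ with the following property. If $z(\gamma)\in\mathbb N_0^r$ counts the edges of a walk $\gamma$ with prefixes $w_1,\dots,w_r$, then the matrix $J$ with rows $J_i=z(\gamma_i)$ is invertible. There are at most $M^r(M+1)^{r^2}$ choices for the words and the matrix. Fix one choice, and condition further on all variables except $\xi=(\omega_{w_1},\dots,\omega_{w_r})$.

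For a closed walk $\gamma$ in $G$ of length $|\gamma|$ we can write
\[
F_{c,\omega}(\gamma)-\beta|\gamma|=A_\gamma(c,\beta)+\tau_m\,z(\gamma)\cdot\xi ,
\]
where $A_\gamma$ is an affine function on $\R^{d+1}$ that does not depend on $\xi$. Let $B_i(c,\beta)$ be the maximum of $A_\gamma(c,\beta)$ over the closed walks in $G$ with $|\gamma|\le M$ and $z(\gamma)=J_i$. Let $(c,\beta)$ be the parameters of $K$. Summing the upper bound in \eqref{eq:edge} along all these walks, and the lower bound along $\gamma_i$, gives
\begin{equation}\label{eq:tie}
|B_i(c,\beta)+\tau_m\,J_i\cdot\xi|\le CM\theta^n\qquad(i=1,\dots,r).
\end{equation}

Form the graph with vertices $(v,z)$, where $v$ is a vertex of $G$ and $z\in\{0,\dots,M\}^r$. An edge $e$ of $G$ leads from $(e^-,z)$ to $(e^+,z+z(e))$, and has weight $F_{c,\omega}(e)-\beta-\tau_mz(e)\cdot\xi$. Then $B_i$ is the maximum of $V^j_{(v,0),(v,J_i)}$ over $v$ and $j\le M$. By Lemma~\ref{lem:param} there is a list of at most $\exp(C\log^2M)$ affine functions, independent of $\xi$, such that at each point every $B_i$ agrees with a member of the list.

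Fix members $A_1,\dots,A_r$ of the list, and suppose that \eqref{eq:tie} holds at some point with $A_i$ in place of $B_i$. Since $r>d+1$, there is $\nu\in\R^r$ with $\|\nu\|_\infty=1$ such that $\sum_i\nu_iA_i$ is a constant $b$. Both $\nu$ and $b$ can be chosen independently of $\xi$. Then
\[
|b+\tau_m(J^{\top}\nu)\cdot\xi|\le CM\theta^n .
\]
The matrix $J$ has integer entries in $[0,M]$ and $|\det J|\ge1$. Cramer's rule gives $\|J^\top\nu\|_\infty\ge(r!\,M^{r-1})^{-1}$. So the last inequality holds with probability at most $CM^r\theta^n/\tau_m$. Summing over all the choices,
\[
\mathbb P(\mathcal B_n)\le\exp(C\log^2M)\,m^2\theta^{n-m}\le\exp(Cn^{2\ep/3})\,\theta^{n^\ep},
\]
which is summable.
\end{proof}

\subsection{Linear complexity for typical functions}

\begin{proof}[Proof of Theorem \ref{thm:Lip}]
Let $\mathcal P$ be the set of $f$ such that for all $R\in\mathbb N$ and all rational $\ep>0$ there is $C\in\mathbb N$ with
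\[
P_R(n)\le dn+Cn^\ep\quad\text{and}\quad Q_R(n)\le\exp(Cn^\ep)\qquad\text{for all }n .
\]
It is Borel, by upper semicontinuity. Propositions~\ref{prop:comb}, \ref{prop:cand} and \ref{prop:rank} show that $f_0+g_\omega\in\mathcal P$ almost surely, for every $f_0$. Hence $\mathcal P$ is prevalent, and in particular dense.

Let $\mathcal R$ be the set of $f$ such that for all $R,j\in\mathbb N$ there is $n\ge j$ with $P_R(n)\le dn+n^{1/j}$ and $Q_R(n)\le e^{n/j}$. For fixed $R,j,n$ these are open conditions, since $P_R(n)$ and $Q_R(n)$ are integer valued and upper semicontinuous. So $\mathcal R$ is a $G_\delta$ set, and it contains $\mathcal P$.

The subshifts in the statement all lie in one family $\K_R(f,\varphi)$, which gives (a) and (b). The closure of their union has at most $Q_R(n)$ words of length $n$, which gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Bochi}]
Write $\Phi=(\Phi_0,\dots,\Phi_d)$, and let $\Phi^i$ be $\Phi$ with the $i$-th coordinate removed. Let $\widehat Q_R(n)$ be the sum of the numbers $Q_R(n)$ for the $2(d+1)$ pairs $(\pm\Phi_i,\Phi^i)$. The set of $\Phi$ with $\inf_n\frac1n\log(1+\widehat Q_R(n))=0$ for all $R$ is a $G_\delta$ set. It is prevalent: add independent copies of $g_\omega$ to the coordinates, condition on $\Phi^i$, and apply Proposition~\ref{prop:cand}, noting that $g_\omega$ and $-g_\omega$ have the same law. Hence it is also dense.

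If $\rv_\Phi(\mu)\in\partial\Rot(\Phi)$, then $\mu$ maximizes $c\cdot\Phi$ for some $c$ with $\max_i|c_i|=1$. So its support lies in one of the families $\K_R(\pm\Phi_i,\Phi^i)$, with $R$ depending only on $\Phi$. The closure of the union of these supports thus has at most $\widehat Q_R(n)$ words of length $n$.
\end{proof}

\appendix

\section{On the optimality of the slope}\label{app}

The example rests on an exchange of tails, as in Aubry--Mather theory. For $d=1$ the function below is a convex repulsive pair interaction as in \cite{Hub78}, and the measures obtained are the Sturmian measures that appear in \cite{Bou00}. For other links between interval exchanges and ergodic optimization, see \cite{Bro26}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $f_*(x)=-\sum_{k\ge1}\theta^kx_0x_k$ and $\alpha=1-d\theta/(1-\theta)>0$. We consider the open set of functions $f=f_*+g$ with $\Lip(g)<\alpha^2(1-\theta)/2$. Let $h\in\ri\Rot(\varphi)$, $\mu\in\M_h^\varphi(f)$ and $K={\rm supp}\,\mu$. Then \eqref{eq:cal} holds for some $c,\beta,u$. Order $\Omega$ lexicographically. We claim that
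\begin{equation}\label{eq:order}
ax,\ a'x'\in K\ \text{ and }\ a>a'\quad\Longrightarrow\quad x\le x' .
\end{equation}

Suppose instead that $x=wy$ and $x'=wy'$, with $|w|=l$ and $y_0>y_0'$. Since $\sigma K=K$, for each $N$ there are words $P=a_{N-1}\cdots a_0$ and $P'=a'_{N-1}\cdots a'_0$ with $a_0=a$, $a'_0=a'$ and $Px,P'x'\in K$. Put
\[
\Delta(F)=S_NF(Px')+S_NF(P'x)-S_NF(Px)-S_NF(P'x').
\]
Summing \eqref{eq:cal} gives $\Delta(f+c\cdot\varphi)\le2\Lip(u)\theta^N$. On the other hand $\Delta(c\cdot\varphi)=0$, $|\Delta(g)|\le2\Lip(g)\theta^{l+1}/(1-\theta)$, and
\[
\Delta(f_*)=\theta^{l+1}\Big(\sum_{i<N}\theta^i(a_i-a_i')\Big)\Big(\sum_{j\ge0}\theta^j(y_j-y_j')\Big)\ge\alpha^2\theta^{l+1}.
\]
For large $N$ this is a contradiction, which proves \eqref{eq:order}.

Put $h_0=1-\sum_{i\ge1}h_i$, and divide $[0,1)$ into consecutive intervals $I_0,\dots,I_d$ of lengths $h_0,\dots,h_d$. Let $E$ be the interval exchange that translates them into the reverse order. Let $\zeta:(0,1)\to K$ be the quantile map of $\mu$, a nondecreasing map sending Lebesgue measure to $\mu$. It maps the interior of $I_a$ into $[a]$.

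By \eqref{eq:order}, the map $\sigma\circ\zeta\circ E^{-1}$ is nondecreasing off a finite set. It also sends Lebesgue measure to $\mu$. Two such maps agree almost everywhere, so $\sigma\circ\zeta=\zeta\circ E$ almost everywhere. Thus $\mu$ is the distribution of the $E$-itinerary of a uniformly chosen point. In particular $\M^\varphi_h(f)=\{\mu\}$ and $K_h(f)=K$.

Suppose now that $1,h_1,\dots,h_d$ are rationally independent. The reversing permutation is irreducible, so by Keane's theorem \cite{Kea75} the $d$ interior endpoints of the intervals $I_a$ have infinite and pairwise disjoint $E$-orbits, none of which meets $0$ backwards. Their preimages under $E^0,\dots,E^{n-1}$ cut $[0,1)$ into $dn+1$ intervals. These intervals are exactly the sets of points with a given itinerary of length $n$. Hence $p_K(n)=dn+1$.
\end{proof}

\begin{thebibliography}{HLTYZ26}

\bibitem[BC08]{BC08} P.~Bernard and G.~Contreras, \emph{A generic property of families of Lagrangian systems}, Ann. of Math. \textbf{167} (2008).

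\bibitem[Boc18]{Boc18} J.~Bochi, \emph{Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proc. ICM 2018; arXiv:1712.01612.

\bibitem[BZ16]{BZ16} J.~Bochi and Y.~Zhang, \emph{Ergodic optimization of prevalent super-continuous functions}, Int. Math. Res. Not. (2016).

\bibitem[Bou00]{Bou00} T.~Bousch, \emph{Le poisson n'a pas d'ar\^etes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000).

\bibitem[Bou01]{Bou01} T.~Bousch, \emph{La condition de Walters}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001).

\bibitem[Bre08]{Bre08} J.~Br\'emont, \emph{Entropy and maximizing measures of generic continuous functions}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008).

\bibitem[Bro26]{Bro26} M.~Brown, \emph{Expanding maps on flowers, interval exchange transformations, and ergodic optimization}, arXiv:2605.06962.

\bibitem[Cas96]{Cas96} J.~Cassaigne, \emph{Special factors of sequences with linear subword complexity}, Developments in Language Theory II, World Scientific, 1996.

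\bibitem[Con16]{Con16} G.~Contreras, \emph{Ground states are generically a periodic orbit}, Invent. Math. \textbf{205} (2016).

\bibitem[CLT01]{CLT01} G.~Contreras, A.~O.~Lopes and Ph.~Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems \textbf{21} (2001).

\bibitem[DLZ24]{DLZ24} J.~Ding, Z.~Li and Y.~Zhang, \emph{On the prevalence of the periodicity of maximizing measures}, Adv. Math. (2024).

\bibitem[Dow05]{Dow05} T.~Downarowicz, \emph{Entropy structure}, J. Anal. Math. \textbf{96} (2005).

\bibitem[Edw65]{Edw65} D.~A.~Edwards, \emph{S\'eparation des fonctions r\'eelles d\'efinies sur un simplexe de Choquet}, C. R. Acad. Sci. Paris \textbf{261} (1965).

\bibitem[GR18]{GR18} K.~Gajjar and J.~Radhakrishnan, \emph{Parametric shortest paths in planar graphs}, arXiv:1811.05115.

\bibitem[GS24]{GS24} R.~Gao and W.~Shen, \emph{Low complexity of optimizing measures over an expanding circle map}, Comm. Math. Phys. (2024).

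\bibitem[GL07]{GL07} E.~Garibaldi and A.~O.~Lopes, \emph{Functions for relative maximization}, Dyn. Syst. \textbf{22} (2007).

\bibitem[GM26]{GM26} S.~Guo and K.~McGoff, \emph{Ergodic optimization with linear constraints}, arXiv:2608.02435.

\bibitem[Gus80]{Gus80} D.~Gusfield, \emph{Sensitivity analysis for combinatorial optimization}, Ph.D. thesis, University of California, Berkeley, 1980.

\bibitem[HKL26]{HKL26} Z.~Hao, I.~Koval and Z.~Li, \emph{Prevalence of the periodicity of maximizing measures}, arXiv:2611.34744.

\bibitem[HLTYZ26]{HLTYZ26} X.~Hou, W.~Lin, X.~Tian, Y.~Yuan and X.~Zhao, \emph{Conditional entropy realization and approximation by uniquely ergodic measures}, arXiv:2606.28771.

\bibitem[Hub78]{Hub78} J.~Hubbard, \emph{Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts}, Phys. Rev. B \textbf{17} (1978).

\bibitem[Jen06]{Jen06} O.~Jenkinson, \emph{Every ergodic measure is uniquely maximizing}, Discrete Contin. Dyn. Syst. \textbf{16} (2006).

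\bibitem[Kea75]{Kea75} M.~Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975).

\bibitem[KS01]{KS01} A.~Klivans and D.~Spielman, \emph{Randomness efficient identity testing of multivariate polynomials}, Proc. STOC 2001.

\bibitem[Mor08]{Mor08} I.~D.~Morris, \emph{Maximizing measures of generic H\"older functions have zero entropy}, Nonlinearity \textbf{21} (2008).

\bibitem[Mor10]{Mor10} I.~D.~Morris, \emph{Ergodic optimization for generic continuous functions}, Discrete Contin. Dyn. Syst. \textbf{27} (2010).

\bibitem[MS24]{MS} S.~Motonaga and M.~Shinoda, \emph{Constrained ergodic optimization for generic continuous functions}, Dyn. Syst. \textbf{39} (2024). Numbering follows arXiv:2211.11932.

\bibitem[MVV87]{MVV87} K.~Mulmuley, U.~Vazirani and V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987).

\end{thebibliography}

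\end{document}
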